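\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title{Invariant classification and curves in $\mathbb R^{n,2}$: conformally flat pure radiation metrics in all dimensions, and the sharp Karlhede bound for type O.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}
Bradley, Edgar and Machado Ramos gave a complete invariant classification of the four-dimensional conformally flat pure radiation metrics with zero cosmological constant, other than plane waves. We solve the same problem in every dimension $n\ge4$ and for every cosmological constant. Each such metric is equivalent to a null curve in a quadric of $\mathbb R^{n,2}$. From the curve we obtain canonical forms with non-redundant functions, the Killing and homothetic vectors, and the exact order $q$ at which the Karlhede algorithm stops. We find $q\le n$, with equality attained for every $n$ and every cosmological constant. The only exception is one four-dimensional family with negative cosmological constant, for which $q=5$. We then prove that $q\le5$ for \emph{every} conformally flat four-dimensional spacetime, whatever its Ricci tensor. Hence the known bound $q\le 6$ for Petrov type O is not sharp, and the sharp bound is five.

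\section{Introduction}

\subsection{Equivalence problem and the order of a classification}

Let ${\cal R}^j$ denote the frame components of the Riemann tensor of an $n$-dimensional spacetime and of its first $j$ covariant derivatives. Let $N_j$ be the dimension of their isotropy group, and $t_j$ the number of independent functions on spacetime which they supply. Then
\begin{equation}
k_j=n-t_j+N_j \label{kj}
\end{equation}
is the dimension of the kernel of $\dd{\cal R}^j$ on the orthonormal frame bundle.

The Cartan--Karlhede algorithm \cite{cartan}, \cite{karl}, \cite{ES} stops at the least $q\ge1$ for which $t_q=t_{q-1}$ and $N_q=N_{q-1}$. On a region where these numbers are constant, ${\cal R}^q$ determines the metric locally, and
\begin{equation}
k_0>k_1>\dots>k_{q-1}=k_q=k_{q+1}=\dots, \label{chain}
\end{equation}
the final value being the number of Killing vectors. We call $q$ the \emph{order} of the metric. This is the convention of \cite{MP}; the same number is written $q+1$ in \cite{BER}.

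Karlhede's general estimate is $q\le n+N_0+1$. In four dimensions Skea \cite{skea2} found a metric with $q=5$, and Milson and Pelavas \cite{MP} found type N metrics with $q=7$. For Petrov type O, Paiva and Skea \cite{PS} lowered Karlhede's estimate from eight to six. Milson and Pelavas record this bound and note that it is not known to be sharp, and we know of no later answer. Bounds for some individual Segre types are collected in \cite{ES}, \cite{WCMA}.

\subsection{CFPR spacetimes}

The four-dimensional CFPR (conformally flat pure radiation) metrics with $\Lambda=0$ which are not plane waves were found by Wils \cite{wils} and by Edgar and Ludwig \cite{EL}, and first classified by Skea \cite{skea1}. Bradley, Edgar and Machado Ramos \cite{BER} completed the classification in the coordinates of \cite{EV}. They proved that the three functions $m,s,e$ in the metric are non-redundant. They showed that $q=4$ unless all three are constant, when $q=3$. They also recovered the symmetries found by Barnes \cite{barnes}.

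For $\Lambda\ne0$ the four-dimensional metrics belong to the family of Ozsv\'ath, Robinson and R\'ozga \cite{ORR}, and they have been studied case by case in \cite{ER1}, \cite{ER2}, \cite{PP}, \cite{EBR}. In higher dimensions, solutions with $\Lambda=0$ occur among the spacetimes with vanishing scalar invariants \cite{CFHP}, and the conditions for a Kundt metric to be conformally flat are studied in \cite{PSv}. We know of no invariant classification for $n>4$, where Karlhede's estimate grows quadratically with $n$.

\subsection{Conformally flat metrics and the light cone}

Our tools are classical. The immersion of a conformally flat metric in a light cone is due to Brinkmann \cite{brink}, and the vector $I$ below is the scale tractor of conformal geometry \cite{BEG}. Its reduction to a curve is analogous to Cartan's description of conformally flat hypersurfaces as envelopes of spheres \cite{cartan2}. Frenet frames for null curves go back to Bonnor \cite{bonnor}, and the kernels of $\dd{\cal R}^j$ are the spaces of Killing generators used by Nomizu \cite{nomizu}. What we add is an exact formula for these kernels in terms of the curve, so that no derivative of the curvature has to be calculated for the CFPR metrics.

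\subsection{Outline}

This paper has three aims.

The first is to classify the CFPR spacetimes for all $n\ge4$ and all $\Lambda$. After the preparation in Section 2, this is done in Section 3 (Results 1 and 2).

The second is to find the order of each of these metrics, which we do in Section 4 (Results 3 and 4).

The third is to find the sharp bound for all four-dimensional spacetimes of type O, which we do in Section 5 (Result 5).

Symmetries are treated in Section 6, and Section 7 compares the results with earlier work.

The signature is $(-+\dots+)$, and everything is smooth and local. As usual we work on the open dense set where the finitely many ranks which occur are locally constant. In particular, a function which distinguishes two cases is taken to vanish either identically or nowhere. The order is locally constant wherever the algorithm applies, so a bound proved on a dense set holds at all such points.

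\section{Cartan invariants of conformally flat metrics in the light cone}

Let $(M,g)$ be conformally flat, $n\ge4$, with Schouten tensor
$$P=\frac1{n-2}\Bigl(\mathrm{Ric}-\frac{R}{2(n-1)}\,g\Bigr).$$
The Riemann tensor is determined by $P$, and $\nabla P$ is totally symmetric.

Let $V=\mathbb R^{n,2}$. The two facts just stated are the Gauss and Codazzi equations for an isometric immersion $X:M\to V$ with normal vectors $X,Y$ such that $\ip XX=\ip YY=0$, $\ip XY=1$ and
\begin{equation}
\dd Y=P\,\dd X,\qquad \dd e=\nabla e-\ip{Pe}{\dd X}X-\ip e{\dd X}Y \label{GW}
\end{equation}
for tangent fields $e$. So the immersion exists locally, and it is unique up to $O(V)$. We identify $T_pM$ with $\{X,Y\}^\perp$.

For $\xi\in\so(V)$ define a function $\phi_\xi$ and a tangent field $Z$ by
\begin{equation}
\phi_\xi=\ip{\xi X}Y,\qquad Z=\xi X-\phi_\xi X .
\end{equation}
Since ${\cal L}_Z\dd X=\xi\,\dd X-\phi_\xi\,\dd X-X\dd\phi_\xi$, we have ${\cal L}_Zg=-2\phi_\xi g$. These fields are all the conformal Killing vectors, and the Killing vectors are those with $\phi_\xi\equiv0$.

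The conformal transformation law of $P$ gives ${\cal L}_ZP=\nabla\dd\phi_\xi$, and the variation of the connection is linear in $\dd\phi_\xi$. By induction,
\begin{equation}
{\cal L}_Z\nabla^iP=\nabla^{i+2}\phi_\xi+\hbox{terms linear in }\nabla\phi_\xi,\dots,\nabla^{i+1}\phi_\xi. \label{lie}
\end{equation}

Now fix $p\in M$. The conditions $\phi_\xi(p)=0$, $\dd\phi_\xi(p)=0$ say that $\xi X$ is tangent at $p$ and that $\xi Y=P\xi X$. Such a $\xi$ is freely determined by $\xi X=Z(p)$ and by its tangential block $\nabla Z(p)\in\so(T_pM)$. These $\xi$ therefore form the tangent space of the frame bundle at a frame over $p$. The derivative of the components of $\nabla^iP$ in the direction $\xi$ is $({\cal L}_Z\nabla^iP)(p)$.

Write $\mathrm{ord}_p$ for the degree of the first non-zero Taylor term at $p$. By (\ref{lie}), the kernel of $\dd{\cal R}^j$ is
\begin{equation}
\fk_j=\{\xi\in\so(V):\ \mathrm{ord}_p\,\phi_\xi\ge j+3\},\qquad \dim\fk_j=k_j. \label{kernel}
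\end{equation}

\section{Invariant classification of CFPR spacetimes by curves}

\subsection{The curve of a metric}

It will be useful to treat the slightly larger class
\begin{equation}
P=\lambda g\pm z\otimes z,\qquad z\ne0, \label{rank1}
\end{equation}
where $\lambda$ is a function and $z$ has any causal character. We call these metrics \emph{of rank one}, and put $K=2\lambda$. The CFPR metrics are those with $z$ null and $K$ constant. For them $\Lambda=\frac12(n-1)(n-2)K$, and we allow either sign of the energy density.

For $a,b,c\in z^\perp$ the symmetry of $\nabla P$ gives $\dd\lambda(a)g(b,c)=\dd\lambda(b)g(a,c)$. Given $a$, the space $\{a,z\}^\perp$ has dimension at least two, so we can choose $b=c$ non-null in it. Hence $\dd\lambda(a)=0$, and so $\dd\lambda=\lambda_1z^\flat$ for some function $\lambda_1$. Define
\begin{equation}
I=Y-\lambda X,\qquad\hbox{so that}\qquad \dd I=(\pm z-\lambda_1X)\,z^\flat .
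\end{equation}
This map has rank one. Therefore $I=I(u)$ is a regular curve in $V$, where $u$ is a function on $M$ with $\dd u$ a non-zero multiple of $z^\flat$. We have $\ip II=-K$ and
\begin{equation}
\ip XX=0,\qquad \ip X{I(u)}=1,\qquad \ip X{I'(u)}=0,\qquad \ip X{I''(u)}\ne0. \label{MI}
\end{equation}
The last condition comes from differentiating the third: $\ip{I'}{\dd X}+\ip X{I''}\dd u=0$.

Conversely, start from a curve $I(u)$, and put $\lambda=-\frac12\ip II$. The pairs $(u,X)$ satisfying (\ref{MI}) form an $n$-manifold. On it $\dd X$ is an isomorphism onto $\{X,I\}^\perp$, so $g=\ip{\dd X}{\dd X}$ is Lorentzian. The second null normal is $Y=I+\lambda X$. The Gauss equation shows that $g$ is conformally flat, and calculating $\dd Y$ gives
\begin{equation}
P=\lambda g-\frac{(I'+\lambda'X)\otimes(I'+\lambda'X)}{\ip X{I''}}.
\end{equation}
The two constructions are inverse to each other. Since $X$ is unique up to $O(V)$, we have found:

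$\bullet$ {\bf Result 1.} {\it The CFPR metrics with constant $K$ are exactly the metrics $\ip{\dd X}{\dd X}$ on (\ref{MI}), where $I$ is a null curve in the quadric $\ip II=-K$. There is a local isometry taking $(u,X)$ in one such spacetime to $(\tilde u,\tilde X)$ in another if and only if some element of $O(V)$ takes $X$ to $\tilde X$, and takes the germ of the first unparametrised curve at $u$ to that of the second at $\tilde u$.}

The choice of $X$ only selects a point of the spacetime (\ref{MI}), so it remains to classify the curves.

\subsection{Canonical forms}

Let $K$ be constant, and put
$$\Gamma_{ab}=\ip{I^{(a)}}{I^{(b)}},\qquad \gamma_i=\Gamma_{ii}.$$
We have $\Gamma_{ab}'=\Gamma_{a+1,b}+\Gamma_{a,b+1}$ and $\Gamma_{ab}=\Gamma_{ba}$. Suppose that $\gamma_0,\dots,\gamma_{i-1}$ are constant. Induction on $a+b$ then gives, for $a+b\le2i$,
\begin{equation}
\Gamma_{ab}=0\quad(a+b\hbox{ odd}),\qquad \Gamma_{ab}=(-1)^{a-j}\gamma_j\quad(a+b=2j). \label{gram}
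\end{equation}
Let $r$ be the least $i\ge1$ with $\gamma_i\ne0$. When $r$ is finite we choose $u$ so that $\gamma_r=\pm1$, and this fixes $u$ up to $u\mapsto\pm u+u_0$.

For a CFPR metric $r\ge2$, and $I',I''$ are independent by (\ref{MI}). Suppose that $\gamma_2=0$. Then $I',I''$ span a totally null plane $\Pi$. Both $I$ and $I'''$ lie in $\Pi^\perp$, and $\Pi^\perp/\Pi$ is positive definite. Hence $K\le0$ and $\gamma_3\ge0$. If $\gamma_3=0$ then $I'''\in\Pi$, so $\Pi$ is constant. If $K=0$ then $\Pi=\mathrm{span}(I,I')$, and again $\Pi$ is constant. So the only possibilities are $r=2$; $r=3$ with $K<0$; and $r=\infty$ with $K\le0$.

For $r=2,3$ we construct vectors $F_0=I$, $F_1=I'$, $F_2=I'',\dots$ with constant scalar products, of which we list the non-zero ones. In the equations below, each $\kappa_i$ is fixed by requiring the newly defined $F$ to be null. The remaining coefficients follow by differentiating the scalar products.

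Let $E$ be the orthogonal complement of the $F$'s. It has an orthonormal basis $E_\alpha$ with $E'_\alpha\perp E$, unique up to a constant element of $O(E)$. We identify vectors $v,b\in E$ with their components in this basis. In each case we solve (\ref{MI}) for $X$ and evaluate $\ip{\dd X}{\dd X}$. The last condition in (\ref{MI}) becomes $a\ne0$.

\smallskip
{\bf Case (A1)} \ $r=2$, $K=0$.

Here $\{I,I'\}^\perp$ is semidefinite, so $\gamma_2=1$. We have $\ip{F_0}{F_4}=\ip{F_2}{F_2}=1$, $\ip{F_1}{F_3}=-1$, $E=\mathbb R^{n-3}$, and
$$F_2'=F_3+\kappa_1F_1,\quad F_3'=F_4+\kappa_1F_2+\kappa_2F_0,\quad F_4'=\kappa_2F_1+v,\quad E_\alpha'=-\ip v{E_\alpha}F_0 .$$
With $X=F_4+aF_2+wF_1-\frac12(a^2+|b|^2)F_0+b$ we obtain
\begin{equation}
\begin{split}
g={}&(\dd a+w\,\dd u)^2+|\dd b+v\,\dd u|^2\\
&-2a\,\dd u\Bigl(\dd w+\bigl(\kappa_2+\kappa_1a-\tfrac12(a^2+|b|^2)\bigr)\dd u\Bigr).
\end{split}\label{A1}
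\end{equation}

{\bf Case (A2)} \ $r=2$, $K\ne0$.

Put $\sigma=\gamma_2=\pm1$. We have $\ip{F_0}{F_0}=-K$, $\ip{F_2}{F_2}=\sigma$, $\ip{F_1}{F_3}=-\sigma$, and
$$F_2'=F_3+\kappa_1F_1,\qquad F_3'=\kappa_1F_2-\frac\sigma KF_0+v,\qquad E_\alpha'=\sigma\ip v{E_\alpha}F_1 .$$
The signature of $V$ allows $\sigma=-1$ only if $K<0$. The space $E$ has dimension $n-2$; it is Lorentzian if $K<0$, $\sigma=1$, and Euclidean otherwise. We have $X=-F_0/K+aF_2+wF_1+b$, where $(a,b)$ lies on the quadric $\sigma a^2+\ip bb=1/K$, and
\begin{equation}
\begin{split}
g={}&\sigma(\dd a+w\,\dd u)^2+\ip{\dd b}{\dd b}\\
&-2\sigma a\,\dd u\Bigl(\dd w+\bigl(\kappa_1a+\sigma\ip vb-1/K\bigr)\dd u\Bigr).
\end{split}\label{A2}
\end{equation}

{\bf Case (B)} \ $r=3$, $K<0$.

We have $\ip{F_0}{F_0}=-K$, $\ip{F_1}{F_5}=\ip{F_3}{F_3}=1$, $\ip{F_2}{F_4}=-1$, $E=\mathbb R^{n-4}$, and
\begin{gather*}
F_2'=F_3,\qquad F_3'=F_4+\kappa_1F_2,\qquad F_4'=F_5+\kappa_1F_3+\kappa_2F_1,\\
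F_5'=\kappa_2F_2+F_0/K+v,\qquad E_\alpha'=-\ip v{E_\alpha}F_1 .
\end{gather*}
With $X=-F_0/K+aF_4+yF_3+\zeta F_2+wF_1+b$ and $\zeta=(y^2+|b|^2-1/K)/(2a)$,
\begin{equation}
\begin{split}
g={}&\bigl(\dd y+(\kappa_1a+\zeta)\dd u\bigr)^2-2(\dd a+y\,\dd u)\bigl(\dd\zeta+(\kappa_1y+w)\dd u\bigr)\\
&+|\dd b|^2+2a\,\dd u\Bigl(\dd w+\bigl(\kappa_2a-\ip vb-1/K\bigr)\dd u\Bigr).
\end{split}\label{B}
\end{equation}

{\bf Case (C)} \ $r=\infty$, $K\le0$.

The curve lies in a fixed affine plane $I(u_0)+\Pi$, and the generator of $\Lambda^2\Pi\subset\so(V)$ gives a null Killing vector along $I'$. For $K=0$ the plane is $\Pi$ itself, and these are the plane waves. For $K<0$ they are the conformally flat Siklos metrics. By Witt's extension theorem, $O(V)$ induces all linear isomorphisms between such planes when $K=0$, and all affine isomorphisms when $K<0$.

\subsection{The non-redundant functions}

In Cases (A1), (A2), (B) the frame equations are linear and preserve the scalar products. So arbitrary functions $\kappa_i(u)$, $v(u)$ determine a curve of the stated type, unique up to $O(V)$. Conversely the curve determines these functions, once $u$ and the $E_\alpha$ are chosen. Reversing $u$ sends $F_i$ to $(-1)^iF_i$, which preserves the $\kappa_i$ and at most changes the sign of $v$. Thus:

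$\bullet$ {\bf Result 2.} {\it Every CFPR metric outside Case (C) has exactly one of the forms (\ref{A1}), (\ref{A2}), (\ref{B}). These contain $n-1$, $n-1$ and $n-2$ arbitrary functions respectively, and none is redundant. Two sets of data give the same spacetime if and only if they have the same constants $K$, $\sigma$ and the functions are related by $u\mapsto\pm u+u_0$ and a constant orthogonal transformation of $v$. Case (C) is classified by plane curves, up to linear maps if $K=0$ and up to affine maps if $K<0$.}

For $n=4$, (\ref{A1}) is exactly the metric of \cite{EV}, \cite{BER}, apart from the overall sign convention. Their coordinates $(t,n,a,b)$ are our $(u,-w,a,b)$, and their functions are
\begin{equation}
m=-\kappa_1,\qquad s=\kappa_2,\qquad e=-v. \label{dict}
\end{equation}

\section{Karlhede classification of CFPR spacetimes}

\subsection{From the metric to the curve}

Consider any metric of rank one. Fix $p=(u_0,X_0)$, put $s=u-u_0$, and define
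$$\fg_m=\{\xi\in\so(V):\ \xi I\wedge I'=O(s^{m+1})\},\qquad \fg_\infty=\{\xi:\ \xi I\wedge I'\equiv0\},$$
$$\Delta_m=\dim\fg_m-\dim\fg_\infty .$$
Suppose that $\fg_m=\fg_{m+1}$ for all $u_0$ in an interval. Differentiating the defining conditions along a smooth section $\xi(u_0)\in\fg_m$ shows that $\xi'(u_0)\in\fg_m$. So $\fg_m$ does not depend on $u_0$, and it equals $\fg_\infty$. Hence \emph{$\Delta_m$ decreases strictly until it reaches zero}.

Since $Y=I+\lambda X$, we have $\phi_\xi=-\ip{\xi I(u)}X$. This vanishes identically for $\xi\in\fg_\infty$. For any other $\xi$, let $i$ be the order of vanishing of $\xi I\wedge I'$ at $u_0$. Then
\begin{equation}
\xi I=fI'+s^i\eta(s),\qquad \eta_0=\eta(0)\notin\mathbb RI'(u_0),\qquad \phi_\xi=-s^i\ip{\eta(s)}X .\label{eta}
\end{equation}
Restrict $\ip{\eta_0}X$ to the hypersurface $u=u_0$, whose tangent space is $z^\perp$. If its value and its differential both vanish at $p$, then $\eta_0$ is orthogonal to $X_0$ and to $z^\perp$. This means that $\eta_0=\alpha I'+\beta X_0$ with $\beta\ne0$. In that case, on the hypersurface,
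$$\ip{\eta_0}X=-\tfrac12\beta\ip{X-X_0}{X-X_0},$$
which has non-zero Hessian at $p$. Therefore
\begin{equation}
i\le\mathrm{ord}_p\,\phi_\xi\le i+2 .\label{ord}
\end{equation}
The order is $i$ exactly when $\ip{\eta_0}{X_0}\ne0$, and this holds on a dense subset of the hypersurface. It follows that $\fg_\infty$ is the Killing algebra and, by (\ref{kernel}), that $\fk_j\subset\fg_j$.

Now let $K$ be constant. Then (\ref{eta}) gives $\ip{\eta}I=0$. This excludes $\eta_0=\alpha I'+\beta X_0$ with $\beta\ne0$, so the upper bound in (\ref{ord}) improves to $i+1$. Thus $\xi\in\fk_j$ if and only if either $i\ge j+3$, or $i=j+2$ and $\ip{\eta_0}{X_0}=0$.

In other words, $\fk_j$ is the kernel of a single linear functional on $\fg_{j+1}$. If $\fg_{j+1}\ne\fg_{j+2}$, this functional is non-zero on an open dense set of points $p$. Hence, for constant $K$,
\begin{equation}
k_j=\dim\fg_\infty+\max(\Delta_{j+1}-1,0),\qquad q=\min\{m\ge1:\ \Delta_m\le1\}. \label{key}
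\end{equation}

\subsection{Counting the approximate symmetries of the curve}

Let $S_m=\mathrm{span}(I,\dots,I^{(m)})$ at $u_0$, and let $D$ be the dimension of the linear span of the curve. If $S_{m+1}=S_m$ on an interval then $S_m$ is constant, so $\dim S_m=\min(m+1,D)$. In Cases (A1), (A2), (B), $D$ equals $5$, $4$, $6$ respectively, plus the dimension of the span of the values of $v$.

An element of $\fg_m$ satisfies $\xi I^{(a)}=(fI')^{(a)}$ at $u_0$ for $a\le m$, with a unique polynomial $f=f_0+f_1s+\dots+f_ms^m$. Let $\ff_m$ be the space of polynomials which occur. The elements with $f=0$ form $\Lambda^2S_m^\perp$, so
\begin{equation}
\dim\fg_m=\binom{n+2-\dim S_m}2+\dim\ff_m,\qquad
\dim\fg_\infty=\binom{n+2-D}2+\epsilon, \label{dimg}
\end{equation}
where $\epsilon$ is the value of $\dim\ff_m$ for large $m$.

Put $h(s,t)=\ip{I(u_0+s)}{I(u_0+t)}$ and $L_f=f(s)\partial_sh+f(t)\partial_th$. Since $\xi$ is skew, each $f\in\ff_m$ satisfies:
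\begin{equation}
L_f\hbox{ contains no Taylor monomial }s^at^b\hbox{ with }a,b\le m. \label{adm}
\end{equation}
For $m\le D-1$ this condition is also sufficient. Indeed $I,\dots,I^{(m)}$ are then independent, and a bilinear form on $S_m\times V$ which is skew on $S_m\times S_m$ extends to a skew form on $V$.

Let $K$ be constant and $r$ finite. By (\ref{gram}), $h=-K+c(s-t)^{2r}+\dots$ with $c\ne0$. So for $j\ge1$ the lowest term of $L_{s^j}$ is a non-zero multiple of
$$Q_j=(s-t)^{2r-1}(s^j-t^j).$$
The coefficient of $s^{2r-1}t^j$ in $Q_j$ is
\begin{equation}
(-1)^j\binom{2r-1}j-1\ne0. \label{coef}
\end{equation}
Also by (\ref{gram}), if $\gamma_0,\dots,\gamma_{i-1}$ are constant then
\begin{equation}
L_1=\frac{(-1)^i}{(2i)!}\,\gamma_i'(u_0)\,(s-t)^{2i}+\hbox{higher terms}. \label{L1}
\end{equation}
We draw three consequences.

\smallskip
{\bf (i)} {\it If $m\ge2r-1$, then $f\in\ff_m$ is determined by $f_0$, and so $\dim\ff_m\le1$.}

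If $f_0=0$ and $f_js^j$ is the first non-zero term of $f$, then (\ref{coef}) contradicts (\ref{adm}). In particular $\epsilon\le1$. Moreover an exact symmetry with $f\ne0$ has $f_0\ne0$, so $\epsilon\le\dim\ff_m$ for every $m$.

\smallskip
{\bf (ii)} {\it Let $r=2$ or $3$, and $2r-1\le m\le D-1$. Then $\dim\ff_m=1$ if and only if $\gamma_i$ is constant for all $i\le m$, except that $\gamma_m$ is unrestricted when $m=2r-1$.}

If all the $\gamma_i$ with $i\le m$ are constant, then $f=1$ satisfies (\ref{adm}) by (\ref{L1}). In the exceptional case only the monomial $s^mt^m$ of $L_1$ matters. By (\ref{coef}) it can be cancelled by taking $f=1+f_ms^m$.

Conversely, let $\gamma_i$ be the first non-constant one, with $i$ in the stated range, and suppose that $f=1+\dots$ satisfies (\ref{adm}). By (\ref{coef}) and (\ref{L1}), $f_j=0$ for $1\le j\le 2i-2r$. So the part of $L_f$ of degree $2i$ is a non-zero multiple of $(s-t)^{2i}$ plus a multiple of $Q_{2i-2r+1}$.

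If $i\ge2r$, this $Q$ has no term $s^it^i$, and (\ref{adm}) fails.

If $i\le2r-1$, then $i+1\le m$, so both $s^{i+1}t^{i-1}$ and $s^it^i$ must cancel. The ratio of these two coefficients in $(s-t)^{2i}$ is $-i/(i+1)$. In $Q_{2i-2r+1}$ it is $-\frac32$, $-\frac{11}{10}$, $-\frac52$ for the three possible pairs $(r,i)=(2,3),(3,4),(3,5)$. So (\ref{adm}) fails again.

\smallskip
{\bf (iii)} {\it If $r=3$, then $\dim\ff_4=2$.}

Here $L_1$ starts in degree at least $8$. In degree $6$, the term $-20s^3t^3$ of $Q_1$ forces $f_1=0$. In degree $7$, the term $-5s^4t^3$ of $Q_2$ forces $f_2=0$. The only remaining monomial is $s^4t^4$, which has coefficient $10$ in $Q_3$, so it determines $f_3$. This leaves $f_0$ and $f_4$ free.

\subsection{The order of each metric}

\underline{For constant $K$ and finite $r$}, put $m=\max\{2r-1,\min(D-1,n)\}$. The two binomial coefficients in (\ref{dimg}) are then equal, and (i) gives $\Delta_m\le1$. By (\ref{key}),
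\begin{equation}
q\le\max\{2r-1,\ \min(D-1,n)\}. \label{upper}
\end{equation}
For $r=2,3$ we have $D\ge2r$, and we can find $q$ exactly.

If $D\le n$, then $\Delta_{D-2}\ge n+2-D\ge2$, so $q=D-1$.

If $D>n$ and $n\ge2r$, then $\Delta_{n-2}\ge3$ and $\Delta_{n-1}=1+\dim\ff_{n-1}-\epsilon$. So $q=n$ when $\dim\ff_{n-1}=1$ and $\epsilon=0$, and otherwise $q=n-1$. The first of these conditions is decided by (ii).

There remains $r=3$ with $n=4$ or $5$. Here $q\le5$, and (iii) gives $\Delta_4=\binom{n-3}2+2-\epsilon$. So $q=5$ unless $n=4$ and $\epsilon=1$. In that case $\Delta_3>\Delta_4=1$, and $q=4$.

\smallskip
\underline{In Case (C)}, $D=3$ for $K<0$ and $D=2$ for $K=0$. The function $h$ is constant, so $\dim\ff_{D-1}=D$ and $\Delta_{D-1}=D-\epsilon$. Each $\xi\in\fg_{D-1}$ maps the span of the curve into $\Pi$, so $\xi I\wedge I'$ takes values in the line $\Lambda^2\Pi$. Each further order therefore imposes at most one condition, and $\Delta_m$ falls by exactly one at each step until it vanishes.

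Here $\epsilon$ is the dimension of the symmetry algebra of the plane curve. For affine maps it is classical that $\epsilon\le2$ for a curve which is not a line, with equality for the parabola. For linear maps $\epsilon\le1$: we have $I''=\alpha I+\beta I'$ with $\alpha\ne0$, and the choice $\alpha=\pm1$ fixes $\dd u$ up to sign. So $\Delta_{D-1}\ge1$, and (\ref{key}) gives $q=2D-2-\epsilon$.

Collecting the cases, we have:

$\bullet$ {\bf Result 3.} {\it A CFPR metric has $\binom{n+2-D}2+\epsilon$ Killing vectors, and its order is given by the following table.}
\begin{center}
\begin{tabular}{lll}
Case & conditions & $q$\\ \hline
(A1), (A2), (B) & $D\le n$ & $D-1$\\
(A1), (A2), (B) & $D>n$, $n\ge2r$, $(*)$ holds & $n$\\
(A1), (A2), (B) & $D>n$, $n\ge2r$, $(*)$ fails & $n-1$\\
(B) & $n=5$ & $5$\\
(B) & $n=4$ & $5-\epsilon$\\
(C) & $K<0$ & $4-\epsilon$\\
(C) & $K=0$ & $2-\epsilon$
\end{tabular}
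\end{center}
{\it Condition $(*)$ is that $\epsilon=0$ and that $\gamma_i$ is constant for all $i\le n-1$ (only for $i\le n-2$ if $n=2r$).}

The value of $\epsilon$ is read off from the functions $\kappa_i,v$ in Section 6. For $n=4$ in Case (A1), the table gives $q=4$ unless the three functions (\ref{dict}) are constant, when $q=3$. This is the result of \cite{BER}.

\smallskip
\underline{For non-constant $K$}, take the product of $\xi I=fI'+O(s^{m+1})$ with $I$. This gives $fK'=O(s^{m+1})$, so $\ff_m=0$, and hence $\Delta_{n-1}\le1$ and $\Delta_n=0$. Any $\xi\in\fg_{n-1}\setminus\fg_\infty$ has $i=n$ in (\ref{eta}). At a generic point $\mathrm{ord}_p\,\phi_\xi=n$, so $\xi\notin\fk_{n-1}$. Since $\fk_{n-1}\subset\fg_{n-1}$, we get $\fk_{n-1}=\fg_\infty$, and so $q\le n$.

\smallskip
\underline{To attain $q=n$}, use (\ref{A1}) or (\ref{A2}), taking $\sigma=-1$ if $K<0$. Then $E$ is Euclidean, of dimension $N\ge1$, say. Take the $\kappa_i$ constant and $v=c_0e_1$, where $e_1,\dots,e_N$ is an orthonormal frame of $\mathbb R^N$ with
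$$e_j'=-c_{j-1}e_{j-1}+c_je_{j+1},\qquad e_0=e_{N+1}=0 .$$
Let $c_0,\dots,c_{N-1}$ be positive, and let all but the last be constant. Then $D=n+2$.

The function $c_{N-1}$ first enters in $I^{(n+1)}$. So $I,\dots,I^{(n)}$ have constant components in the frame $F_i,e_j$, and $\gamma_i$ is constant for $i\le n$. By Result 2, $c_{N-1}$ is an invariant of the metric. If it is not constant, no Killing vector moves $u$, so $\epsilon=0$ and $(*)$ holds.

Together with (\ref{upper}), which also covers $r=1$, this proves:

$\bullet$ {\bf Result 4.} {\it Every conformally flat metric of rank one, and in particular every CFPR metric, has $q\le n$, with one exception. The exception is (\ref{B}) with $n=4$ and $\kappa_1,\kappa_2$ not both constant, which has $q=5$. For every $n\ge4$ and every $\Lambda$ there are CFPR metrics with $q=n$.}

\section{Karlhede bound for all conformally flat spacetimes in four dimensions}

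Now let $n=4$, let $P$ be arbitrary, and suppose that $q\ge6$. By (\ref{chain}),
\begin{equation}
k_0\ge5,\qquad k_1\ge4. \label{hyp}
\end{equation}
So $N_0\ge1$. Spaces of constant curvature have $q=1$. The other Segre types with continuous isotropy are the following \cite[Chapter 5]{ES}:
\begin{center}
\begin{tabular}{ll}
$N_0=3$: & $[(111),1]$, \ $[1(11,1)]$, \ $[(11,2)]$;\\
$N_0=2$: & $[(11)(1,1)]$;\\
$N_0=1$: & $[(11)1,1]$, \ $[11(1,1)]$, \ $[(11),Z\bar Z]$, \ $[(11),2]$, \ $[1(1,2)]$, \ $[(1,3)]$.
\end{tabular}
\end{center}
The first row consists of the metrics of rank one, which have $q\le5$ by Result 4. We exclude the others in turn.

For the third row, (\ref{kj}) and (\ref{hyp}) say that
\begin{equation}
\hbox{the eigenvalues of $P$ are constant, and either $N_1=1$ or $t_1=0$.} \label{hyp1}
\end{equation}
For frame vectors $e,f$ put $\theta_e=\ip e{\dd X}$, $p_e=\ip{Pe}{\dd X}$ and $\omega_{ef}=\ip{\nabla e}f$. Then (\ref{GW}) gives the structure equations
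\begin{equation}
\dd\theta_e=\langle\nabla e\wedge\dd X\rangle,\qquad
\dd\omega_{ef}+\langle\nabla e\wedge\nabla f\rangle+p_e\wedge\theta_f+\theta_e\wedge p_f=0 .
\end{equation}
We call the second of these equation $[ef]$. Relations between constant eigenvalues, such as $\lambda+\mu=0$ below, are familiar from the homogeneous case \cite{HT}; we derive those which we need.

\subsection{The diagonalisable types}

{\bf Case (a)} \ $[(11)(1,1)]$.

Let $\lambda\ne\mu$ be the eigenvalues, with eigenplanes $H_1,H_2$. For $a,b\in H_1$ we have $(\nabla_cP)(a,b)=\dd\lambda(c)g(a,b)$. Total symmetry gives $\dd\lambda|_{H_1}=0$, and likewise $\dd\mu|_{H_2}=0$. By (\ref{hyp}), $t_0\le1$, so $\dd\lambda\wedge\dd\mu=0$ and one of the two differentials vanishes. We may assume that $\dd\mu=0$.

Put $I=Y-\lambda X$ and $J=Y-\mu X$. Then $\dd I$ has kernel $H_1$, while $\dd J$ has kernel $H_2$ and image $H_1$. Both distributions are therefore integrable, and in product coordinates $(x,y)$ we have $J=J(x)$ and $I=I(y)$. Since $\ip{\dd J(x)}{I(y)}=0$ for all $x,y$, the span $S\subset V$ of all the planes $H_1$ is orthogonal to every value of $I$.

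If $\dim S=2$, then $H_1=S$ is constant, and $\ip SX=0$ gives $\ip S{\dd X}=0$, which is impossible. So $\dim S\ge3$. Each $\xi\in\Lambda^2S$ has $\phi_\xi=-\ip{\xi I}X=0$, so there are at least three Killing vectors. Since $k_0\le6$, we get $q\le4$.

\smallskip
{\bf Case (b)} \ $[(11)1,1]$, $[11(1,1)]$, $[(11),Z\bar Z]$.

Take a complex orthonormal eigenframe, with distinct constant eigenvalues $\lambda$ on $e_1,e_2$, $\mu_3$ on $e_3$ and $\mu_4$ on $e_4$. Let $i,j\in\{1,2\}$. A component of $\nabla P$ vanishes if two of its indices belong to the same eigenspace. So only $w_i=(\nabla P)_{i34}$ survives, and
$$\omega_{i3}=\frac{w_i\theta_4}{\lambda-\mu_3},\qquad \omega_{i4}=\frac{w_i\theta_3}{\lambda-\mu_4},\qquad \omega_{34}=\frac{w_1\theta_1+w_2\theta_2}{\mu_3-\mu_4}.$$
Evaluate $[e_ie_3]$ on $(e_j,e_3)$. Since $\dd\theta_4(e_j,e_3)$ is a constant multiple of $w_j$, the result is $(\lambda+\mu_3)\delta_{ij}=Cw_iw_j$ for a constant $C$. Comparing ranks gives $\mu_3=-\lambda$. In the same way $\mu_4=-\lambda$, which contradicts $\mu_3\ne\mu_4$.

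\subsection{The non-diagonalisable types}

Use a frame $l,k,x,y$ whose non-zero products are $\ip lk=\ip xx=\ip yy=1$. Write $U,W,A,B$ for $\theta_l,\theta_k,\theta_x,\theta_y$, and
\begin{align*}
\nabla l&=\beta l+\alpha_1x+\alpha_2y, & \nabla x&=-\nu_1l-\alpha_1k+\rho y,\\
\nabla k&=-\beta k+\nu_1x+\nu_2y, & \nabla y&=-\nu_2l-\alpha_2k-\rho x .
\end{align*}
The structure equations which we need are
\begin{align*}
&\dd U=\beta\wedge U+\alpha_1\wedge A+\alpha_2\wedge B,\\
&\dd A=-\nu_1\wedge U-\alpha_1\wedge W+\rho\wedge B,\\
&\dd B=-\nu_2\wedge U-\alpha_2\wedge W-\rho\wedge A,\\
[lk]:\quad&\dd\beta+\alpha_1\wedge\nu_1+\alpha_2\wedge\nu_2+p_l\wedge W+U\wedge p_k=0,\\
[lx]:\quad&\dd\alpha_1-\beta\wedge\alpha_1+\alpha_2\wedge\rho+p_l\wedge A+U\wedge p_x=0,\\
[ly]:\quad&\dd\alpha_2-\beta\wedge\alpha_2-\alpha_1\wedge\rho+p_l\wedge B+U\wedge p_y=0,\\
[kx]:\quad&\dd\nu_1+\beta\wedge\nu_1+\nu_2\wedge\rho+p_k\wedge A+W\wedge p_x=0,\\
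[ky]:\quad&\dd\nu_2+\beta\wedge\nu_2-\nu_1\wedge\rho+p_k\wedge B+W\wedge p_y=0,\\
[xy]:\quad&\dd\rho+\nu_1\wedge\alpha_2+\alpha_1\wedge\nu_2+p_x\wedge B+A\wedge p_y=0.
\end{align*}
We write symmetric tensors as polynomials in $l,k,x,y$. Total symmetry of $\nabla P$ then means that there is a cubic $T$ whose partial derivatives satisfy
\begin{equation}
\tfrac12\nabla P=T_l\,U+T_k\,W+T_x\,A+T_y\,B. \label{cubic}
\end{equation}
Below, $\sigma=\pm1$, $\lambda\ne\mu$ are constants, and $\equiv$ denotes equality modulo $U$.

\smallskip
{\bf Case (c)} \ $[(11),2]$: \ $P=\lambda g+\sigma l^2+(\mu-\lambda)(x^2+y^2)$.

Here $p_l=\lambda U$, $p_k=\lambda W+\sigma U$, $p_x=\mu A$, $p_y=\mu B$, and
$$\tfrac12\nabla P=\sigma l(\beta l+\alpha_1x+\alpha_2y)-(\mu-\lambda)\bigl(x(\nu_1l+\alpha_1k)+y(\nu_2l+\alpha_2k)\bigr).$$
The derivatives of $T$ lie in the span of $l^2,lx,ly,kx,ky$, so $T=\frac a3l^3+l^2(bx+cy)$. Hence $\alpha_1=\alpha_2=0$ and
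$$\sigma\beta=aU+bA+cB,\qquad(\lambda-\mu)\nu_1=2bU,\qquad(\lambda-\mu)\nu_2=2cU .$$
Equation $[lx]$ gives $\mu=-\lambda$, so $\lambda\ne0$. If $b=c=0$, then $[kx]$ reads $\sigma U\wedge A=0$, which is false. So the vector $(b,c)$ fixes the rotation, and $N_1=0$.

The forms $\dd U,\dd A,\dd B$ all vanish on $(l,k)$. So $[lk]$ evaluated on $(l,k)$ gives $\sigma\,\dd a(l)=2\lambda\ne0$. As $a$ is invariant under the rotation, $t_1\ge1$. This contradicts (\ref{hyp1}).

\smallskip
{\bf Case (d)} \ $[1(1,2)]$: \ $P=\lambda g+\sigma l^2+(\mu-\lambda)y^2$.

Here $p_l=\lambda U$, $p_k=\lambda W+\sigma U$, $p_x=\lambda A$, $p_y=\mu B$, and
$$\tfrac12\nabla P=\sigma l(\beta l+\alpha_1x+\alpha_2y)-(\mu-\lambda)y(\nu_2l+\alpha_2k+\rho x).$$
The derivatives of $T$ lie in the span of $l^2,lx,ly,ky,xy$, so $T=\frac a3l^3+bl^2x+cl^2y+\delta lxy$. Hence $\alpha_2=0$ and
\begin{gather*}
\sigma\beta=aU+bA+cB,\qquad\sigma\alpha_1=2bU+\delta B,\\
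(\lambda-\mu)\nu_2=2cU+\delta A,\qquad(\lambda-\mu)\rho=\delta U .
\end{gather*}
Equation $[ly]$ gives $\mu^2-\lambda^2=\sigma\delta^2$, while the $A\wedge B$ component of $[xy]$ gives $\mu^2-\lambda^2=-2\sigma\delta^2$. So $\delta=0$ and $\mu=-\lambda\ne0$. Now $\dd U=\sigma(cB-bA)\wedge U$, and $[lx]$, $[ky]$ become
\begin{equation}
\sigma\,\dd b\equiv(\lambda+2b^2)A,\qquad\sigma\,\dd c\equiv(\lambda-2c^2)B. \label{ricc}
\end{equation}
The isotropy is generated by $x\mapsto l$, $k\mapsto-x$, which sends $T$ to $bl^3$. So $b$ and $c$ are invariants, and $N_1=1$ only if $b=0$. But $b=0$ in (\ref{ricc}) would give $\lambda=0$. If instead $t_1=0$, then $b,c$ are constant and $\lambda=-2b^2=2c^2$, which again gives $\lambda=0$. This contradicts (\ref{hyp1}).

\smallskip
{\bf Case (e)} \ $[(1,3)]$: \ $P=\lambda g+2lx$.

Here $p_l=\lambda U$, $p_k=\lambda W+A$, $p_x=\lambda A+U$, $p_y=\lambda B$, and
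$$\tfrac12\nabla P=\beta\,lx+\alpha_1(x^2-lk)+\alpha_2\,xy-\nu_1l^2+\rho\,ly .$$
The cubics whose derivatives lie in the span of these five quadratics are
$$T=\tfrac a3l^3+bl^2x+cl^2y+\delta lxy+e(lx^2-\tfrac12l^2k).$$
Hence
\begin{gather*}
\beta=2bU+2eA+\delta B,\qquad\alpha_1=eU,\qquad\alpha_2=\delta U,\\
\nu_1=-aU+\tfrac12eW-bA-cB,\qquad\rho=2cU+\delta A .
\end{gather*}
So $\dd U=eA\wedge U$, and $[lx]$, $[ly]$ become
\begin{equation}
\dd e\equiv(e^2+\delta^2+2\lambda)A+e\delta B,\qquad\dd\delta\equiv(\delta^2+2\lambda)B. \label{ed}
\end{equation}
The isotropy is generated by $y\mapsto l$, $k\mapsto-y$, which sends $T$ to $cl^3+\delta l^2x+\frac12el^2y$. Thus $e$ and $\delta$ are invariants, $c$ is an invariant when $e=0$, and $N_1=1$ means that $c=\delta=e=0$.

Under either alternative in (\ref{hyp1}), $e$ and $\delta$ are constant. Then (\ref{ed}) gives $\delta^2=-2\lambda$ and $e=0$, and so $c$ is constant too. Equation $[xy]$ now reads
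$$2\,\dd c\equiv(2\delta c+1)B .$$
Hence $2\delta c=-1$. In particular $N_1=0$, and so $t_1=0$.

We use the isotropy to set $b=0$, after which $a$ is constant. Equation $[lk]$ gives
$$\nu_2=\delta W-A/\delta+fU$$
for some function $f$, and then $\dd B=0$. Finally $[kx]$ reduces to
$$\bigl((\delta^{-2}-f\delta)A-\delta aB\bigr)\wedge U=0,$$
so $f=\delta^{-3}$. All the connection coefficients are now constant, so the metric is locally homogeneous. It has at least four Killing vectors and $k_0=5$, which gives $q\le2$.

\smallskip
In every case $q\ge6$ is impossible. With the exceptional family of Result 4, we conclude:

$\bullet$ {\bf Result 5.} {\it Every conformally flat four-dimensional spacetime has $q\le5$. The bound is attained by (\ref{B}) with $n=4$ whenever $\kappa_1$ or $\kappa_2$ is not constant.}

\section{Symmetries}

\subsection{Killing vectors}

By Section 4.1, the Killing vectors of a CFPR metric are the fields $\xi X$ with $\xi I\wedge I'\equiv0$. Those which preserve $u$ form $\Lambda^2S^\perp$, where $S$ is the span of the curve. Case (C) was settled in Section 4.3.

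In the other cases $\epsilon=1$ exactly when some one-parameter group of isometries moves $u$. By Section 3.3, such a group translates $u$ and rotates the basis $E_\alpha$ by a one-parameter subgroup of $O(E)$, leaving the data unchanged. Conversely, if the data have such an invariance, the maps between the corresponding frames form a one-parameter subgroup of $O(V)$ preserving the curve. So $\epsilon=1$ if and only if
\begin{equation}
\hbox{the $\kappa_i$ are constant and }\ v(u)=\exp(u\Omega)\,v_0,\qquad\Omega\in\so(E),
\end{equation}
with $\Omega$ and $v_0$ constant.

\subsection{Homothetic Killing vectors}

A proper homothety rescales the constant $K$, so it requires $K=0$. Leaving aside the plane waves, we are in Case (A1).

Replacing $I$ by $c^2I$ multiplies the metric by $c^{-4}$. It sends $u$ to $cu$ and $F_i$ to $c^{2-i}F_i$, and therefore multiplies $\kappa_1,v,\kappa_2$ by $c^{-2},c^{-3},c^{-4}$. A one-parameter group of proper homotheties thus acts on $u$ by dilations, whose centre we may place at $u=0$. By the argument of Section 6.1, such a group exists if and only if
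\begin{equation}
\kappa_1=c_1u^{-2},\qquad\kappa_2=c_2u^{-4},\qquad v=u^{-3}\exp(\Omega\log|u|)\,v_0,
\end{equation}
with constants $c_1,c_2,v_0$ and $\Omega\in\so(n-3)$. For $n=4$ we have $\Omega=0$, and (\ref{dict}) gives the conditions of \cite{barnes}, \cite{BER}.

\section{Summary and Discussion}

The intrinsic coordinates of \cite{EV}, \cite{BER} are the components of $X$ in the Frenet frame of a null curve, and the three non-redundant functions are the curvatures of that curve. This description holds in every dimension and for every $\Lambda$. Through (\ref{key}) it reduces the Karlhede algorithm to linear algebra on the jets of the curve. The fourth order found in \cite{skea1}, \cite{BER} is the case $n=4$ of the sharp bound $q\le n$.

The four-dimensional metrics (\ref{B}) deserve a comment. Put $l=I'$, and let $k$ be null with $\ip lk=1$. The normal part of $I''$ is $\ip X{I''}(Y+\lambda X)$, and its tangential part is $-\ip X{I''}\nabla_kl$. In terms of the spin coefficient $\tau$ this gives
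$$\gamma_2=2\ip X{I''}^2\bigl(\tau\bar\tau+\Lambda/6\bigr).$$
So Cases (B) and (C) both satisfy $\tau\bar\tau+\Lambda/6=0$. The metrics listed under this condition in \cite{ER1}, \cite{ER2} have at least three Killing vectors and are Siklos metrics \cite{PP}, \cite{EBR}; they are our Case (C). The four-dimensional metrics (\ref{B}) have at most one Killing vector, and so they are missing from those lists.

They do belong to the general family of \cite{ORR}, and we do not claim them as new solutions. Nor do we claim priority for a fifth order example, since we have not been able to compare (\ref{B}) with \cite{skea2}, and we know \cite{PS} only through \cite{MP}. The new content of Result 5 is the upper bound for all of type O.

We have not classified the conformally flat spacetimes with $q=5$ outside rank one. For $n>4$, the sharp bound for conformally flat metrics with arbitrary Ricci tensor is not determined here, although formula (\ref{kernel}) applies to all of them.

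\end{document}
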